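\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\prob}{\mathcal P}
\newcommand{\Pb}{\mathbb P^\beta}
\newcommand{\EE}{\mathbf E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\rmD}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\pCE}{\mathsf{pCE}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\lip}{lip}
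\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\title[The Wasserstein Sobolev space of the entropic measure]{The Wasserstein Sobolev space of the entropic measure: rigidity, non-closability and non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Wasserstein pre-Dirichlet form of the entropic measure, which is closable in dimension one, is not closable on any closed Riemannian manifold of dimension $d\ge2$ having either a positive sectional curvature at some point or a flat open subset. This answers the closability question in the negative for every metric on a sphere or on a torus. The proof uses the density in energy of cylinder functions to turn the question into a Lipschitz estimate on a set of positive measure. When the manifold has a flat open subset, we also prove that the relaxed form does not vanish, with no assumption on the isometry group.
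\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Wasserstein diffusion of von Renesse and Sturm \cite{vRS} is a process with values in the probability measures on an interval or on a circle. It is built from the entropic measure $\Pb$, $\beta>0$, and from the energy induced by Otto's Riemannian structure. The central step of the construction is the closability of this energy, which follows from an integration by parts formula. Sturm \cite{Sturm11} later defined $\Pb$ over compact manifolds of any dimension, and it has since been an open question whether the energy is still closable. This work addresses that question. We first recall the objects involved.

Let $M$ be a closed connected Riemannian manifold of dimension $d$, with distance $\sfd$ and normalized volume $m$, and let $(\prob(M),W_2)$ be its Wasserstein space. Every $\nu\in\prob(M)$ can be written as $\exp(-\nabla\varphi)_\sharp m$ with $\varphi$ a $c$-concave function, $c=\sfd^2/2$. Its \emph{conjugate} is $\mathfrak C(\nu):=\exp(-\nabla\varphi^c)_\sharp m$. The \emph{entropic measure} $\Pb$ is the image under $\mathfrak C$ of the Dirichlet--Ferguson measure with parameter $\beta m$. A \emph{cylinder function} and its differential are given by
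\begin{equation}\label{eq:cyl}
F(\mu)=\psi\Big(\int f_1\dd\mu,\dots,\int f_N\dd\mu\Big),\qquad
\rmD F[\mu]:=\sum_{i=1}^N\partial_i\psi\Big(\int f_1\dd\mu,\dots,\int f_N\dd\mu\Big)\nabla f_i,
\end{equation}
where $\psi$ and $f_1,\dots,f_N$ are smooth. Writing $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$, the Wasserstein pre-Dirichlet form is
\begin{equation}\label{eq:pce}
\pCE(F):=\int_{\prob(M)}\|\rmD F[\mu]\|_\mu^2\dd\Pb(\mu).
\end{equation}

For $d\ge2$, closable forms of this kind are known for other reference measures, see \cite{DS20,DS22,RW}. For $\Pb$, the closest result we know is due to Sturm \cite{Sturm24}. He bypasses the question by working with the $L^2$-relaxation of \eqref{eq:pce}, obtains from it a reversible diffusion, and proves that the relaxation does not vanish on spheres and tori, where isometries are available.

The relaxation has a metric meaning. Fornasier, Savar\'e and Sodini \cite{FSS} proved that cylinder functions are dense in energy in the Wasserstein Sobolev space of an arbitrary finite measure. Sodini \cite{Sodini} extended this to all exponents and all complete separable base spaces; see also \cite{FS}. The relaxation of \eqref{eq:pce} is therefore the Cheeger energy
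\[
\CE(F)=\int_{\prob(M)}|\rmD F|_\star^2\dd\Pb
\]
of the metric measure space $(\prob(M),W_2,\Pb)$, where $|\rmD F|_\star$ is the minimal relaxed gradient.

\medskip
Our aim is to compare $|\rmD F|_\star$ with $\|\rmD F[\mu]\|_\mu$. We consider two conditions on $M$:
\begin{enumerate}
\item[(P)] at some point of $M$, some sectional curvature is positive;
\item[(F)] the curvature tensor vanishes on a nonempty open subset of $M$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\beta>0$, and assume {\rm(P)} or {\rm(F)}. Then the form \eqref{eq:pce} is not closable in $L^2(\Pb)$. More precisely, for every $\eps>0$ there are a cylinder function $F$ and a compact set $E\subset\prob(M)$ with $\Pb(E)>0$ such that
\[
\|\rmD F[\mu]\|_\mu\ge1\quad\text{and}\quad|\rmD F|_\star(\mu)\le\eps\qquad\text{for $\Pb$-a.e.\ }\mu\in E.
\]
Under {\rm(F)} one can take $\eps=0$.
\end{theorem}

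In particular, the carr\'e du champ of the diffusion of \cite{Sturm24} is not the one given by Otto's calculus. If (P) fails, then $M$ has nonpositive curvature. Its universal cover is then contractible by the Cartan--Hadamard theorem, and if $M$ is a torus the metric is flat \cite{GW,LY}. This gives the following consequence.

\begin{corollary}
Let $d\ge2$ and $\beta>0$. The form \eqref{eq:pce} is not closable for any Riemannian metric on the $d$-torus. The same holds for any Riemannian metric on a closed manifold whose universal cover is not contractible, for instance the $d$-sphere.
\end{corollary}

The loss of gradient need not be total, even when $M$ has no symmetry.

\begin{theorem}\label{thm:nondeg}
Let $d\ge2$ and $\beta>0$, and assume {\rm(F)}. Then there is a cylinder function with positive Cheeger energy.
\end{theorem}

The density theorem enters as follows. A minimal relaxed gradient is local, and it can be estimated using arbitrary Lipschitz functions. To disprove closability, it is thus enough to find a set of positive measure on which some cylinder function has a Lipschitz constant smaller than its Otto gradient. No approximating sequence of smooth functions has to be exhibited.

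We obtain such sets from the fact that a Dirichlet--Ferguson sample is, with positive probability, close to a prescribed finite sum of atoms, while its remaining atoms decay exponentially. Under (P), the conjugate of a suitable finite sum charges a curve, and the small atoms erase only a small part of it. Since the curve belongs to a finite-dimensional family, the mass on it cannot move freely in the normal direction. Under (F), the conjugate measure splits into clusters, and three of their barycenters are exactly collinear, whatever the small atoms do.

Some ideas come from earlier work. The cells of the atoms were already studied in \cite{Sturm11}, as holes of the conjugate measure; in flat space they form a power diagram \cite{Aur}. The role of sectional curvature in Lemma \ref{lem:edge} goes back to Loeper's analysis \cite{Loeper} of the Ma--Trudinger--Wang condition \cite{MTW}. The loss of normal derivatives for measures carried by thin sets is classical in $\R^d$ \cite{BBS}.

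We do not settle closability on manifolds of nonpositive curvature without flat open subsets, such as hyperbolic ones, and we do not give a formula for $|\rmD F|_\star$.

\medskip
\paragraph{\em\bfseries Plan of the paper}
In \textbf{Section \ref{sec:sob}} we recall the density theorem and derive two criteria for non-closability. \textbf{Section \ref{sec:ent}} describes the entropic measure and collects the estimates on Kantorovich potentials that we need. In \textbf{Section \ref{sec:pos}} we prove Theorem \ref{thm:main} under (P). \textbf{Section \ref{sec:flat}} treats the flat case: Subsection \ref{sec:clusters} contains the description of the clusters, Subsection \ref{sec:flatnc} completes the proof of Theorem \ref{thm:main}, and Subsection \ref{sec:nondeg} proves Theorem \ref{thm:nondeg}.

\section{Wasserstein Sobolev spaces and closability}\label{sec:sob}

Throughout this section $\mm$ is a Borel probability measure with full support on $\prob(M)$, and $\pCE$ and $\CE$ are computed with respect to $\mm$.

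\subsection{Cylinder functions and relaxed gradients}
For $p,p'\in M$ let $\mathsf v(p,p')\in T_pM$ be a Borel choice of the initial velocity of a minimizing geodesic from $p$ to $p'$, parametrized on $[0,1]$. If $F$ is a cylinder function and $\pi$ is an optimal plan between $\mu$ and $\mu'$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Big|F(\mu')-F(\mu)-\int\la\rmD F[\mu](p),\mathsf v(p,p')\ra\dd\pi\Big|\le C_FW_2^2(\mu,\mu').
\end{equation}
Hence the asymptotic Lipschitz constant of $F$ is
\begin{equation}\label{eq:lip}
\lip F(\mu)=\|\rmD F[\mu]\|_\mu .
\end{equation}
Indeed, one inequality follows from \eqref{eq:taylor}, and the other by moving $\mu$ along the flow of $\rmD F[\mu]$.

We use two properties of the minimal relaxed gradient \cite[Section 4]{AGS}. If $F$ and $G$ are Lipschitz, then $|\rmD G|_\star\le\lip G$ $\mm$-a.e., and $|\rmD F|_\star=|\rmD G|_\star$ $\mm$-a.e.\ on $\{F=G\}$. The density theorem of \cite{FSS} and \cite[Section 4.3]{Sodini} reads as follows.

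\begin{theorem}\label{thm:density}
For every $F\in H^{1,2}(\prob(M),W_2,\mm)$ there are cylinder functions $F_k$ such that $F_k\to F$ and $\lip F_k\to|\rmD F|_\star$ in $L^2(\mm)$.
\end{theorem}

The cited papers allow $\psi\in C^1$ in \eqref{eq:cyl}. This makes no difference, since $\psi$ can be approximated in $C^1$ on compact sets.

\begin{proposition}\label{prop:crit}
Let $F$ be a cylinder function.
\begin{enumerate}[\rm(1)]
\item If $F$ is $L$-Lipschitz on a Borel set $E$, then $|\rmD F|_\star\le L$ $\mm$-a.e.\ on $E$.
\item If $\pCE$ is closable, then $|\rmD F|_\star(\mu)=\|\rmD F[\mu]\|_\mu$ for $\mm$-a.e.\ $\mu$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), extend $F|_E$ to an $L$-Lipschitz function on $\prob(M)$ and use locality. For (2), recall that a closable form is $L^2$-lower semicontinuous on its domain. Theorem \ref{thm:density} and \eqref{eq:lip} then give $\pCE(F)\le\CE(F)$. Since $|\rmD F|_\star\le\lip F$, equality holds $\mm$-a.e.
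\end{proof}

From now on we regard $\mm$ as the law of a random measure $\mu$ defined on a Polish probability space. By Lusin's theorem, the set of values taken by $\mu$ on an event of positive probability contains a compact set of positive $\mm$-measure. It is therefore enough to prove Lipschitz estimates on such events.

\subsection{Measures charging a finite-dimensional family of hypersurfaces}
Let $O\subset M$ be open and let $D\subset\R^k$ be an open ball. Let $u\in C^\infty(O\times D)$ have nowhere vanishing gradient $\nabla u$ in the first variable, and set $N:=\partial_\vartheta u$, where $\vartheta$ is the second variable. We also fix a compact set $K\subset O$ and smooth functions $\chi_0,\dots,\chi_k$ with pairwise disjoint supports contained in $K$.

\begin{proposition}\label{prop:rigid}
Let $\vartheta$ be a random point in a compact subset of $D$, and let $\varrho$ be the restriction of $\mu$ to $\{p\in K:u(p,\vartheta)=0\}$. Assume that for some $\kappa>0$, with positive probability,
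\begin{equation}\label{eq:hyp}
\int|N(\cdot,\vartheta)\cdot b|^2\dd\varrho\ge\kappa|b|^2\quad\text{for all }b\in\R^k,
\qquad\int\chi_i^2\dd\varrho\ge\kappa\quad\text{for }i=0,\dots,k.
\end{equation}
Then for every $\eps>0$ there are $f\in C^\infty(M)$ and a compact set $E$ with $\mm(E)>0$ such that $\|\nabla f\|_\mu\ge1$ for $\mu\in E$, and $F(\mu):=\int f\dd\mu$ is $\eps$-Lipschitz on $E$.
\end{proposition}
\begin{proof}
We take $\eps$ small. The constants $C,c_0>0$ below do not depend on $\eps$ or on $\eta$. Let $K'\subset O$ be a compact neighborhood of $K$. The sets
\[
\mathcal T_\eta:=\{p\in K':0<|u(p,\vartheta)|\le2\eta\}
\]
decrease to the empty set as $\eta\downarrow0$. We can thus fix $\eta\in(0,\eps)$ such that \eqref{eq:hyp} and $\mu(\mathcal T_\eta)\le\eps$ hold together with positive probability.

The $k+1$ vectors $\int\chi_iN(\cdot,\vartheta)\dd\varrho\in\R^k$ are linearly dependent. Cover the unit sphere of $\R^{k+1}$ and the range of $\vartheta$ by finitely many small balls. We find a deterministic unit vector $a$, a point $\vartheta_*$ and a smaller event of positive probability on which
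\begin{equation}\label{eq:orth}
|\vartheta-\vartheta_*|\le\eta^2,\qquad\Big|\int\chi N(\cdot,\vartheta)\dd\varrho\Big|\le C\eps,\qquad\text{where }\chi:=\sum_ia_i\chi_i .
\end{equation}
Choose $\zeta\in C^\infty_c(-1,1)$ with $\zeta(s)=s$ for $|s|\le1/2$, and set $f:=\eta\,\chi\,\zeta(u(\cdot,\vartheta_*)/\eta)$. Then $|\nabla f|\le C$, the support of $f$ lies in $\{p\in K:|u(p,\vartheta)|\le2\eta\}$, and
\begin{equation}\label{eq:gradf}
\nabla f=\chi\nabla u(\cdot,\vartheta)+O(\eta^2)\qquad\text{on }\{p\in K:u(p,\vartheta)=0\}.
\end{equation}
By \eqref{eq:hyp}, $\|\nabla f\|_\mu\ge c_0$. We shrink the event once more, so that any two of its outcomes $(\mu,\vartheta)$ and $(\mu',\vartheta')$ satisfy
\[
W^2\le\eps\eta^4,\qquad C_FW\le\eps,\qquad\text{where }W:=W_2(\mu,\mu').
\]
Fix two such outcomes and an optimal plan $\pi$, and put $\delta:=\vartheta'-\vartheta$. Define
\begin{align*}
\mathcal G&:=\{(p,p'):p\in K,\ \sfd(p,p')\le\eta^2,\ u(p,\vartheta)=u(p',\vartheta')=0\},\\
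\mathcal B&:=\{(p,p'):p\in K,\ |u(p,\vartheta)|\le2\eta\}\setminus\mathcal G.
\end{align*}

\emph{Claim 1}. We have $\pi(\mathcal B)\le3\eps$.\\
\emph{Proof of claim 1}. Let $(p,p')\in\mathcal B$ with $p\notin\mathcal T_\eta$ and $\sfd(p,p')\le\eta^2$. Then $u(p,\vartheta)=0$, so $p'\in K'$ and $0<|u(p',\vartheta')|\le C\eta^2$. Thus $p'$ lies in the set $\mathcal T_\eta$ of the second outcome. Hence $\pi(\mathcal B)\le2\eps+W^2/\eta^4\le3\eps$.

In particular, the first marginal of $\pi|_{\mathcal G}$ is $\varrho$ minus a positive measure of mass at most $3\eps$.

\emph{Claim 2}. We have $|\delta|\le CW$.\\
\emph{Proof of claim 2}. On $\mathcal G$, expanding $u(p',\vartheta')-u(p,\vartheta)=0$ gives
\begin{equation}\label{eq:constraint}
\big|\la\nabla u(p,\vartheta),\mathsf v(p,p')\ra+N(p,\vartheta)\cdot\delta\big|\le C\eta^2\big(\sfd(p,p')+|\delta|\big).
\end{equation}
Taking norms in $L^2(\pi|_{\mathcal G})$ and using \eqref{eq:hyp} and claim 1, we obtain
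$(\kappa-C\eps)^{1/2}|\delta|\le CW+C\eta^2|\delta|$. The claim follows.

We now estimate $F(\mu')-F(\mu)$ through \eqref{eq:taylor}. The integrand vanishes outside $\mathcal G\cup\mathcal B$. By claim 1 and the Cauchy--Schwarz inequality, $\mathcal B$ contributes at most $C\sqrt\eps\,W$. By \eqref{eq:gradf}, \eqref{eq:constraint}, \eqref{eq:orth} and the two claims,
\[
\Big|\int_{\mathcal G}\la\nabla f,\mathsf v\ra\dd\pi\Big|\le|\delta|\,\Big|\int_{\mathcal G}\chi N(\cdot,\vartheta)\dd\pi\Big|+C\eta^2W\le C\eps W.
\]
Therefore $|F(\mu')-F(\mu)|\le C\sqrt\eps\,W$. We conclude by dividing $f$ by $c_0$ and renaming $\eps$.
\end{proof}

\section{The entropic measure}\label{sec:ent}

In this section we fix the probabilistic model for $\Pb$ and estimate the influence of the small atoms on the potential.

\subsection{Potentials and stick-breaking}
The $c$-transform of $\varphi\in C(M)$ is $\varphi^c(y):=\min_M\big(c(\cdot,y)-\varphi\big)$. The function $\varphi$ is $c$-concave if and only if every $p\in M$ minimizes $c(\cdot,y)-\varphi$ for some $y$. In this case it is Lipschitz with constant $\diam M$.

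By McCann's theorem \cite{McCann}, every $\nu\in\prob(M)$ has a $c$-concave \emph{potential} $\varphi$, unique up to constants, with $\nu=\exp(-\nabla\varphi)_\sharp m$. By uniqueness and the Arzel\`a--Ascoli theorem, $\varphi$ depends continuously on $\nu$, in the uniform norm modulo constants. For $m$-a.e.\ $y$, the function $c(\cdot,y)-\varphi$ has a unique minimizer $T(y)=\exp_y(-\nabla\varphi^c(y))$, and
\[
\mathfrak C(\nu)=T_\sharp m .
\]
The map $\mathfrak C$ is a continuous involution \cite{Sturm11}. Since the Dirichlet--Ferguson measure has full support, so has $\Pb$.

Let $x_j$ and $V_j$, $j\ge1$, be independent random variables, with laws $m$ and $\mathrm{Beta}(1,\beta)$ respectively. Set
\[
t_0:=1,\qquad t_j:=\prod_{i\le j}(1-V_i),\qquad s_j:=t_{j-1}-t_j,\qquad\nu:=\sum_{j\ge1}s_j\delta_{x_j}.
\]
Then $\nu$ has the Dirichlet--Ferguson law \cite{Set}, and $\mu:=\mathfrak C(\nu)$ has law $\Pb$. Given $n$, we call $(x_i,s_i)_{i\le n}$ the \emph{head}. On the open simplex $\{s_i>0,\ \sum_{i\le n}s_i<1\}$, the vector $(s_1,\dots,s_n)$ has density
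\begin{equation}\label{eq:dens}
\beta^n\,t_n^{\beta-1}\,(t_1\cdots t_{n-1})^{-1}.
\end{equation}
For $a>0$ and $j\ge n$ we have
\begin{equation}\label{eq:decay}
\EE\big[t_j^a\mid\text{head}\big]=t_n^a\Big(\frac\beta{\beta+a}\Big)^{j-n}.
\end{equation}

Let $\varphi$ be the potential of $\nu$, and put
\[
h_j:=\varphi^c(x_j),\qquad\varphi_j:=\min_{i\le j}\big(c(\cdot,x_i)-h_i\big),\qquad U_j:=\{\varphi=c(\cdot,x_j)-h_j\}.
\]
Almost surely the $x_j$ are distinct. The sets $U_j$ then partition $M$ up to null sets, and $m(U_j)=s_j$.

\begin{definition}
Let $\theta=(x_i,h_i)_{i\le n}$ consist of distinct \emph{sites} $x_i\in M$ and \emph{heights} $h_i\in\R$, and set $\varphi_\theta:=\min_{i\le n}(c(\cdot,x_i)-h_i)$. A site is \emph{active} at $p$ if it attains this minimum at $p$, and its \emph{cell} is the set where it is active. We call $\theta$ a \emph{configuration} if all cells have positive measure. We denote by $\nu_\theta$ the measure giving each site the measure of its cell.
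\end{definition}

Distinct cells overlap in null sets, so being a configuration is an open condition. Moreover $\varphi_\theta$ is the potential of $\nu_\theta$, and $\varphi_\theta^c(x_i)=h_i$.

\begin{lemma}\label{lem:head}
Let $\bar\theta=(\bar x_i,\bar h_i)_{i\le n}$ be a configuration with $\nu_{\bar\theta}=\sum\bar s_i\delta_{\bar x_i}$. Let $\Theta$ be a neighborhood of $\bar\theta$ and let $\tau>0$. There is an event $H$ of positive probability, depending only on the head, on which:
\begin{enumerate}[\rm(1)]
\item $t_n\le\tau$, and $s_i\ge\bar s_i/2$ for $i\le n$;
\item for every probability measure $\nu'\ge\sum_{i\le n}s_i\delta_{x_i}$, its potential $\varphi'$, normalized by $(\varphi')^c(x_1)=\bar h_1$, satisfies $\|\varphi'-\varphi_{\bar\theta}\|_\infty\le\tau$ and $(x_i,(\varphi')^c(x_i))_{i\le n}\in\Theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be the event that the head is sufficiently close to $(\bar x_i,\bar s_i)_{i\le n}$. It has positive probability by \eqref{eq:dens}. Since $\sum\bar s_i=1$, every such $\nu'$ is close to $\nu_{\bar\theta}$, and we use the continuity of potentials.
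\end{proof}

On $H$ we always use this normalization. We write $\theta:=(x_i,h_i)_{i\le n}$ for the random configuration associated with $\nu$, so that $\varphi_\theta=\varphi_n$.

\subsection{Estimates for Kantorovich potentials}

\begin{lemma}\label{lem:tail}
There is $C_0=C_0(M)$ such that $0\le\varphi_j-\varphi\le C_0\,t_j^{1/d}$ for every $j\ge1$.
\end{lemma}
\begin{proof}
The function $\varphi_j-\varphi$ is nonnegative and Lipschitz with constant $2\diam M$. It vanishes on $U_1\cup\dots\cup U_j$, which has measure $1-t_j$. If its maximum is $\delta$, it is positive on a ball of radius $\delta/(2\diam M)$, so $\delta^d\le Ct_j$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $j\ge n$, and let $\varphi'$ be the potential of $\nu':=\sum_{i\le j}s_i\delta_{x_i}+t_j\delta_{x_1}$. Set $h_i':=(\varphi')^c(x_i)$ and normalize by $h_1'=h_1$. Then
\[
|h_i-h_i'|\le\frac{C(M)\,j\,t_j}{\min(s_1,s_i)}\qquad\text{for }i\le n .
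\]
\end{lemma}
\begin{proof}
Set $g:=\varphi'-\varphi$, $\delta_l:=h_l-h_l'$ and $U_l':=\{\varphi'=c(\cdot,x_l)-h_l'\}$ for $l\le j$. Then $g\le\delta_l$ on $U_l$ and $g\ge\delta_l$ on $U'_l$, and both sets have measure at least $s_l$.

The numbers $\delta_l$ cut the interval with endpoints $\delta_1=0$ and $\delta_i$ into at most $j$ intervals $(a,b)$ containing none of them. For each of these intervals,
\[
m(g\le a)\ge\sum_{\delta_l\le a}s_l,\qquad m(g\ge b)\ge\sum_{\delta_l\ge b}s_l .
\]
Both measures are therefore at least $\min(s_1,s_i)$, and $m(a<g<b)\le t_j$. Apply the $L^1$ Poincar\'e inequality to the Lipschitz function $\min(\max(g,a),b)$. It gives $(b-a)\min(s_1,s_i)\le Ct_j$, and we sum over the intervals.
\end{proof}

\begin{lemma}\label{lem:slab}
For $p\ne p'$ in $M$, $b\in\R$ and $\delta>0$,
\[
m\big(\{x:|c(p,x)-c(p',x)-b|\le\delta\}\big)\le C(M)\,\delta\,\sfd(p,p')^{-2}.
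\]
\end{lemma}
\begin{proof}
Let $g:=c(p,\cdot)-c(p',\cdot)-b$. The exponential maps are uniformly Lipschitz on balls of radius $\diam M$. Hence, for a.e.\ $x$,
\[
|\nabla g(x)|=|\mathsf v(x,p)-\mathsf v(x,p')|\ge\sfd(p,p')/C.
\]
The functions $c(p,\cdot)$ are uniformly semiconcave and $M$ is closed, so $\Delta g$ is a measure of total variation at most $C$. Testing it against the truncation of $g$ at the levels $\pm\delta$ gives $\int_{\{|g|\le\delta\}}|\nabla g|^2\dd m\le C\delta$.
\end{proof}

\section{Non-closability in the presence of positive curvature}\label{sec:pos}

In this section we assume (P) and $d\ge2$. We show that $\mu$ charges a curve with positive probability, and then apply Proposition \ref{prop:rigid}. The Lebesgue measure of $J\subset\R$ is denoted by $|J|$.

\subsection{A finite configuration whose conjugate charges a curve}

\begin{lemma}\label{lem:edge}
There exist a nonempty open set $\Theta$ of configurations with $n$ sites, a bounded open interval $I$, a constant $\kappa_0>0$, a chart with coordinates $(\sigma,z,z')\in\R\times\R\times\R^{d-2}$, and curves
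\[
\gamma_\theta(\sigma)=\big(\sigma,w(\sigma,\theta),w'(\sigma,\theta)\big),\qquad\sigma\in I,\ \theta\in\Theta,
\]
smooth and Lipschitz in $(\sigma,\theta)$, with the following property. For every $\theta\in\Theta$ and every Borel set $J\subset I$, there is a set of points $y$, of measure at least $\kappa_0|J|$, for each of which $c(\cdot,y)-\varphi_\theta$ attains its minimum on $\gamma_\theta(J)$.
\end{lemma}
\begin{proof}
Let $\xi,\xi'\in T_oM$ be orthonormal and span a plane of positive curvature. For $v\perp\xi$ put $\mathcal R(v):=\la R(v,\xi)\xi,v\ra$, so that $\mathcal R(\xi')>0$. The Jacobi equation gives the standard expansion
\[
\nabla^2c(\cdot,\exp_ov)\big|_o(\xi,\xi)=1-\tfrac13\mathcal R(v)+O(|v|^3).
\]
Perturbing the $d$-tuple $(\xi',-\xi',0,\dots,0)$, we find affinely independent vectors $v_1,\dots,v_d\in\xi^\perp$ with $\sum v_i=0$ and $\sum\mathcal R(v_i)>0$. After multiplying them by a small factor, the points $\bar x_i:=\exp_ov_i$ lie well within the injectivity radius of $o$ and satisfy
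\begin{equation}\label{eq:curv}
\frac1d\sum_{i=1}^d\nabla^2c(\cdot,\bar x_i)\big|_o(\xi,\xi)<1 .
\end{equation}
Set $\bar h_i:=c(o,\bar x_i)$, and take normal coordinates at $o$ with first axis along $\xi$.

Let $(x_i,h_i)_{i\le d}$ be close to $(\bar x_i,\bar h_i)_{i\le d}$. By the implicit function theorem, the set where the $d$ functions $c(\cdot,x_i)-h_i$ coincide is, near $o$, a curve $\gamma_\theta$ of the stated form. For $p=\gamma_\theta(\sigma)$ and for a probability vector $\lambda\in\R^d$ close to $(1/d,\dots,1/d)$, define
\[
y=Y_\theta(\sigma,\lambda):=\exp_p\Big(\sum_i\lambda_i\exp_p^{-1}x_i\Big),\qquad
g_i:=c(\cdot,y)-c(\cdot,x_i)+h_i,\qquad L:=\sum_i\lambda_ig_i .
\]
The $g_i$ coincide along $\gamma_\theta$, and $\nabla L(p)=0$. At the base values of the parameters we have $p=y=o$. Thus, by \eqref{eq:curv} and continuity, there is $c_1>0$ such that, for all parameters close to their base values,
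\begin{equation}\label{eq:hess}
\nabla^2L|_p\big(\gamma_\theta'(\sigma),\gamma_\theta'(\sigma)\big)\ge c_1 .
\end{equation}

\emph{Claim 1}. There is an open neighborhood $B$ of $o$ such that, for all parameters close to their base values, $p$ is the only minimizer of $\max_{i\le d}g_i$ in $B$.\\
\emph{Proof of claim 1}. For $q\in B$ let $q'$ be the point of $\gamma_\theta$ with the same first coordinate. The differences $g_i-g_d$, $i<d$, vanish on the curve and have independent differentials. Hence
\[
\max_ig_i(q)-L(q)\ge\min_i\lambda_i\,\big(\max_ig_i(q)-\min_ig_i(q)\big)\ge c_2|q-q'|.
\]
Since $\nabla L(p)=0$, we have $|L(q)-L(q')|\le C\diam(B)|q-q'|$. By \eqref{eq:hess}, $L(q')\ge L(p)+c_3|q'-p|^2$ if $B$ is small. Adding these inequalities, with $C\diam(B)<c_2$, proves the claim.

\emph{Claim 2}. The differential of $Y_\theta$ is invertible.\\
\emph{Proof of claim 2}. Let $(\dot\sigma,\dot\lambda)$, with $\sum\dot\lambda_i=0$, belong to its kernel. Differentiating the identity $\nabla L(p)=0$ gives
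\[
\dot\sigma\,\nabla^2L|_p\,\gamma_\theta'(\sigma)+\sum_i\dot\lambda_i\exp_p^{-1}x_i=0 .
\]
The sum is orthogonal to $\gamma'_\theta(\sigma)$, so $\dot\sigma=0$ by \eqref{eq:hess}. Then $\dot\lambda=0$ by affine independence. As domain and target both have dimension $d$, the claim follows.

It remains to make the minimum global. For $q\in M\setminus B$, the function $c(\cdot,q)-c(o,q)/2$ is positive at $o$, and it is smaller than $c(\cdot,o)$ near $q$. By compactness we can add finitely many sites $q$, with heights $c(o,q)/2$, so that the resulting minimum $\varphi_{\bar\theta}$ satisfies
\[
c(\cdot,o)-\varphi_{\bar\theta}>0=c(o,o)-\varphi_{\bar\theta}(o)\qquad\text{on }M\setminus B .
\]
None of the new sites is active near $o$. We discard repeated sites and those whose cells are null. This does not change $\varphi_{\bar\theta}$ and keeps the first $d$ sites, so $\bar\theta$ is a configuration.

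By claim 1 and continuity, for $(\theta,\sigma,\lambda)$ close to the base values, $\gamma_\theta(\sigma)$ minimizes $c(\cdot,Y_\theta(\sigma,\lambda))-\varphi_\theta$ over $M$. By claim 2 we can choose $\Theta$, $I$ and a neighborhood $\Lambda_0$ of the base value of $\lambda$ such that $Y_\theta$ is injective on $I\times\Lambda_0$, with Jacobian bounded below uniformly in $\theta\in\Theta$. The required set is $Y_\theta(J\times\Lambda_0)$.
\end{proof}

\subsection{The effect of the small atoms}

\begin{proposition}\label{prop:survive}
Let $\Theta_*\subset\Theta$ be nonempty and open, and let $\eps_0>0$. With positive probability, $\theta\in\Theta_*$ and there is a Borel set $A\subset I$ with $|A|\le\eps_0$ such that
\begin{equation}\label{eq:survive}
\mu(\gamma_\theta(J))\ge\kappa_0|J|\qquad\text{for every Borel set }J\subset I\setminus A.
\end{equation}
\end{proposition}
\begin{proof}
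Fix a configuration in $\Theta_*$, and let $H$ be the event of Lemma \ref{lem:head} for this configuration, the neighborhood $\Theta_*$ and a small $\tau$. We work on $H$, with constants that do not depend on $\tau$. Define
\[
A:=\{\sigma\in I:\varphi(\gamma_\theta(\sigma))<\varphi_n(\gamma_\theta(\sigma))\}.
\]
Since $\varphi\le\varphi_n$, a minimizer of $c(\cdot,y)-\varphi_n$ at which $\varphi=\varphi_n$ is also a minimizer of $c(\cdot,y)-\varphi$. For a.e.\ $y$ it therefore equals $T(y)$, and \eqref{eq:survive} follows from Lemma \ref{lem:edge}.

We have to estimate $|A|$. Since $\varphi_j\downarrow\varphi$, we have $A=\bigcup_{j>n}A_j$, where $A_j$ is the set of $\sigma$ such that
\[
\varphi_j(p)<\varphi_{j-1}(p)=\varphi_n(p)\qquad\text{at }p=\gamma_\theta(\sigma).
\]
At such a point $\varphi_j(p)=c(p,x_j)-h_j$, so Lemma \ref{lem:tail} gives
\begin{equation}\label{eq:Aj}
|c(p,x_j)-h_j-\varphi_\theta(p)|\le C_0t_{j-1}^{1/d}.
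\end{equation}

The configuration $\theta$ depends on $x_j$, and we now remove this dependence. Let $\theta_j$ consist of the first $n$ sites and heights of the measure $\sum_{i<j}s_i\delta_{x_i}+t_{j-1}\delta_{x_1}$. It belongs to $\Theta_*$ by Lemma \ref{lem:head}. It is measurable with respect to the $\sigma$-algebra $\mathcal F_j$ generated by all the weights $s_i$ and by $x_1,\dots,x_{j-1}$. By Lemma \ref{lem:stab}, its heights differ from those of $\theta$ by at most $Cjt_{j-1}$.

Put $p_j(\sigma):=\gamma_{\theta_j}(\sigma)$ and $\delta_j:=Cjt_{j-1}^{1/d}$, with $C$ large enough. Subtracting two instances of \eqref{eq:Aj} eliminates $h_j$, and for $\sigma,\sigma'\in A_j$ we find
\[
\big|c(p_j(\sigma),x_j)-c(p_j(\sigma'),x_j)-\varphi_{\theta_j}(p_j(\sigma))+\varphi_{\theta_j}(p_j(\sigma'))\big|\le\delta_j .
\]
Here everything except $x_j$ is $\mathcal F_j$-measurable, while $x_j$ is independent of $\mathcal F_j$ and has law $m$. By Lemma \ref{lem:slab} and Fubini's theorem,
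\[
\EE\big[|A_j|^2\mid\mathcal F_j\big]\le\int_I\int_I\min\Big(1,\frac{C\delta_j}{|\sigma-\sigma'|^2}\Big)\dd\sigma\dd\sigma'\le C\delta_j^{1/2}.
\]
Using \eqref{eq:decay}, we conclude that on $H$
\[
\EE\big[|A|\mid\text{head}\big]\le C\sum_{j>n}j^{1/4}\,\EE\big[t_{j-1}^{1/(4d)}\mid\text{head}\big]\le C\tau^{1/(4d)} .
\]
For $\tau$ small, Markov's inequality gives $|A|\le\eps_0$ with conditional probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} under {\rm(P)}]
We first remove the redundant parameters from $w$. Choose $\theta_*\in\Theta$ at which the dimension $k$ of the span of the covectors $\partial_\theta w(\sigma,\theta_*)$, $\sigma\in I$, is maximal. Choose $\sigma_1,\dots,\sigma_k\in I$ giving a basis of this span.

Near $\theta_*$, the map $\vartheta(\theta):=(w(\sigma_i,\theta))_{i\le k}$ is a submersion. By maximality of $k$, each $w(\sigma,\cdot)$ is locally constant on its fibers. Hence, on a smaller neighborhood,
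\[
w(\sigma,\theta)=\widetilde w(\sigma,\vartheta(\theta)),\qquad\widetilde w(\sigma_i,\vartheta)=\vartheta_i,
\]
with $\widetilde w$ smooth. Set $u(p,\vartheta):=z-\widetilde w(\sigma,\vartheta)$ for $p=(\sigma,z,z')$. Then $u(\cdot,\vartheta(\theta))$ vanishes on $\gamma_\theta$.

Let $I'\subset I$ be a compact interval containing the $\sigma_i$ in its interior, and let $K$ be a compact neighborhood of $\gamma_{\theta_*}(I')$ in the domain of $u$. The components of $N=-\partial_\vartheta\widetilde w$ are continuous and linearly independent on $I'$. Their Gram matrix in $L^2(I'\setminus A)$ is therefore uniformly positive definite, provided $|A|$ is small and $\theta$ is close to $\theta_*$.

Choose $\chi_0,\dots,\chi_k$ with disjoint supports in $K$, each equal to $1$ near some point of $\gamma_{\theta_*}(I')$. If $\Theta_*\ni\theta_*$ and $\eps_0$ are small enough, \eqref{eq:survive} implies both inequalities in \eqref{eq:hyp}. The theorem now follows from Propositions \ref{prop:survive}, \ref{prop:rigid} and \ref{prop:crit}.
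\end{proof}

\section{The flat case: non-closability and non-degeneracy}\label{sec:flat}

In this section we assume (F) and $d\ge2$. We fix $R>0$ and identify a metric ball of $M$, together with its distance, with the Euclidean ball $B_{10R}$ centered at $0$. To a function $\varphi$ on $M$ we associate the function $\Phi:=|\cdot|^2/2-\varphi$ on $B_{10R}$, and similarly for $\varphi_\theta$, $\varphi_t$ and $\varphi'$. A site $x_i\in B_{10R}$ contributes to $\Phi_\theta$ the affine function $q\mapsto x_i\cdot q-a_i$, where $a_i:=|x_i|^2/2-h_i$.

\subsection{Clusters}\label{sec:clusters}
Potentials with small oscillation can be studied inside the flat ball.

\begin{lemma}\label{lem:loc}
Let $\varphi\in C(M)$ satisfy $\osc\varphi\le R^2/2$.
\begin{enumerate}[\rm(1)]
\item Every minimizer of $c(\cdot,y)-\varphi$ is within distance $R$ of $y$. If $\varphi$ is $c$-concave, then $\Phi$ is convex on $B_{6R}$.
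\item If $\Phi$ is convex on $B_{6R}$ and $p\in B_{4R}$, then $p$ minimizes $c(\cdot,y)-\varphi$ if and only if $y\in\partial\Phi(p)$.
\item Let $\varphi$ be $c$-concave. Let $\varphi'\in C(M)$ equal $\varphi$ outside $B_R$, with $\osc\varphi'\le R^2/2$ and $\Phi'$ convex on $B_{6R}$. Then $\varphi'$ is $c$-concave. If $p$ minimizes $c(\cdot,y)-\varphi$ and $\varphi'=\varphi$ near $p$, then $p$ minimizes $c(\cdot,y)-\varphi'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Comparing a minimizer $p$ with $y$ gives $c(p,y)\le\osc\varphi$. If $\varphi$ is $c$-concave, it follows that $\Phi$ has a supporting affine function at every point of $B_{6R}$.

(2) Necessity follows from (1). Conversely, let $y\in\partial\Phi(p)$. For $q\in B_{6R}$ we have $|p-y|^2-|q-y|^2\le2\osc\varphi\le R^2$. Taking $q$ on the segment from $p$ to $y$, at distance $\min(|y-p|,2R)$ from $p$, we find $|y-p|\le R$. By (1), the global minimizers lie in $B_{6R}$, where $p$ is a minimizer.

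(3) For $p\in B_{4R}$ both assertions follow from (2). If $p\notin B_{4R}$ minimizes $c(\cdot,y)-\varphi$, then $y\notin B_{3R}$. The minimizers for $\varphi'$ then lie outside $B_R$, where $\varphi'=\varphi$, so $p$ is one of them.
\end{proof}

We now build a reference configuration. Take as sites the vertices of a regular simplex inscribed in $\partial B_{R/4}$. Add finitely many sites outside $\overline B_{R/4}$, so that every point of $M$ is within distance $R/2$ of a site, and set all heights to zero. The potential takes values in $[0,R^2/8]$. On the closure of a small ball $G\subset B_{R/2}$ centered at $0$, only the vertices of the simplex are active.

We perform the following operation twice. Suppose that at a point $p\in G$ exactly $d+1$ sites are active, and that they span a simplex $S$. Add the barycenter $z$ of $S$ as a new site, with a height such that its affine function exceeds the previous $\Phi$ at $p$ by a small amount $e>0$. By Lemma \ref{lem:loc}, $p$ is the only minimizer of $c(\cdot,z)-\varphi$. So for small $e$ the new cell is the simplex
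\begin{equation}\label{eq:hole}
p+e\Delta,\qquad\Delta:=\Big\{q:\max_{y\in S}\,(y-z)\cdot q\le1\Big\},
\end{equation}
and it lies in a neighborhood of $p$ where no old site is active other than the vertices of $S$. At each corner of this cell exactly $d+1$ sites are active. They span a simplex obtained from $S$ by replacing one vertex with $z$.

The first operation, at $p=0$, produces corners $p_0,\dots,p_d$. The second, at $p=p_0$, produces corners $q_0,\dots,q_d$. We write $S(v)$ for the simplex spanned by the sites active at a corner $v$ when it is created. The simplices $S(q_i)$ subdivide $S(p_0)$, and we number them so that $S(q_1)$ contains the facet $S(p_0)\cap S(p_1)$.

Let $\bar\theta$ be the resulting configuration. We give the index $n$ to the site added last, and we may assume $\osc\varphi_{\bar\theta}<R^2/4$. We call \emph{local} the $d+3$ sites that are active somewhere in $\overline G$. At the points of
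\[
\mathcal V:=\{p_1,\dots,p_d,q_0,\dots,q_d\}
\]
exactly $d+1$ sites are active, and at all other points of $\overline G$ at most $d$ are. Fix $\rho>0$ such that the closed balls $\overline B(v,5\rho)$, $v\in\mathcal V$, are disjoint and contained in $G$, and only the vertices of $S(v)$ are active on $\overline B(v,5\rho)$. Set
\[
K:=\overline G\setminus\bigcup_{v\in\mathcal V}B(v,\rho).
\]

For $\theta$ in a small neighborhood $\Theta$ of $\bar\theta$ this structure persists. For $v\in\mathcal V\cup\{p_0\}$, let $S_\theta(v)$ be the perturbed simplex. Let $v(\theta)$ be the gradient of the affine function taking the value $a_i$ at each vertex $x_i$ of $S_\theta(v)$. For $v\in\mathcal V$ we have $v(\theta)\in B(v,\rho)$ and
\begin{equation}\label{eq:cone}
\Phi_\theta(q)=\Phi_\theta(v(\theta))+\max_{y\in S_\theta(v)}y\cdot(q-v(\theta))\qquad\text{on }B(v,5\rho).
\end{equation}
Let $\Lambda$ be the continuous function on $S_\theta(p_0)$ that is affine on each $S_\theta(q_i)$, equals $1$ at $x_n$ and vanishes on the boundary. Let $e(\theta)>0$ be the amount $e$ in \eqref{eq:hole} for the site $x_n$. Then
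\begin{equation}\label{eq:qi}
q_i(\theta)=p_0(\theta)-e(\theta)\,\nabla\Lambda|_{S_\theta(q_i)} .
\end{equation}

\begin{proposition}\label{prop:intact}
For every neighborhood $\Theta_*\subset\Theta$ of $\bar\theta$ there is an event $\Omega_*$ of positive probability on which $\theta\in\Theta_*$, $s_i\ge\bar s_i/2$ for $i\le n$, $\osc\varphi\le R^2/4$, and $\varphi=\varphi_\theta$ on $K$.
\end{proposition}
\begin{proof}
Shrinking $\Theta_*$, we find $\rho'\in(0,R/4)$ with the following property. For $\theta\in\Theta_*$, every closed ball of radius $\rho'$ centered within distance $\rho'$ of $K$ meets at most $d$ cells, all belonging to local sites.

Let $H$ be given by Lemma \ref{lem:head}, with $\tau$ so small that $\osc\varphi\le R^2/4$ on $H$. Put $\delta_j:=C_0t_{j-1}^{1/d}$ and $\rho_j:=\delta_j^{1/2}$. Let $\Omega_*\subset H$ be the event that
\begin{enumerate}[(a)]
\item $\sum_{j>n}\rho_j\le\rho'$;
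\item no $x_j$ with $j>n$ lies in $B_{2R}$ within distance $\rho_j$ of the affine hull of $d$ local sites.
\end{enumerate}
Given the head, one of these conditions fails with probability at most $C\,\EE[\sum_{j>n}\rho_j\mid\text{head}]$. By \eqref{eq:decay} this is at most $C\tau^{1/(2d)}$. So $\Omega_*$ has positive probability if $\tau$ is small.

On $\Omega_*$, let $K_j$ be the set of points within distance $\sum_{i>j}\rho_i$ of $K$. We show by induction on $j\ge n$ that $\varphi_j=\varphi_\theta$ on $K_j$. The conclusion then follows by letting $j\to\infty$.

Assume the statement for $j-1$, and suppose that $c(p,x_j)-h_j<\varphi_\theta(p)$ at some $p\in K_j$. By Lemma \ref{lem:tail},
\[
c(p,x_j)-\varphi(p)\le h_j+\delta_j\le-\varphi(x_j)+\delta_j .
\]
Hence $c(p,x_j)\le R^2/2$, and $x_j\in B_{2R}$. The ball $\overline B(p,\rho_j)$ is contained in $K_{j-1}$. For $q$ in this ball we thus have $c(q,x_j)-h_j\ge\varphi(q)\ge\varphi_\theta(q)-\delta_j$. Combined with the inequality at $p$, this gives
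\[
x_j\cdot(q-p)\le\Phi_\theta(q)-\Phi_\theta(p)+\delta_j\le\max_{i\in\mathcal I}x_i\cdot(q-p)+\delta_j,
\]
where $\mathcal I$ indexes the at most $d$ sites that are active somewhere in the ball. Choose $q-p$ of length $\rho_j$, orthogonal to the affine hull of these sites and pointing towards $x_j$. We find that $x_j$ is within distance $\delta_j/\rho_j=\rho_j$ of the hull, contradicting (b).
\end{proof}

The next lemma shows that the mass and the barycenter of each cluster are determined by $\theta$ alone.

\begin{lemma}\label{lem:cluster}
On $\Omega_*$ the following holds for every $v\in\mathcal V$. For a.e.\ $y\in M$, we have $T(y)\in B(v,4\rho)$ if and only if $y\in S_\theta(v)$, and in that case $T(y)\in\overline B(v,\rho)$. Moreover
\begin{equation}\label{eq:bary}
\int_{S_\theta(v)}T\dd m=m(S_\theta(v))\,v(\theta).
\end{equation}
\end{lemma}
\begin{proof}
Write $S:=S_\theta(v)$. We have $\Phi\ge\Phi_\theta$, with equality on the annulus $\mathcal A:=\{\rho\le|q-v|\le4\rho\}$.

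Suppose that $T(y)\in B(v,4\rho)$. Then $y\in B_{2R}$, and $T(y)$ minimizes $q\mapsto\Phi(q)-y\cdot q$. If $y\notin S$, then by \eqref{eq:cone} the function $\Phi_\theta(q)-y\cdot q$ attains its minimum over $\overline B(v,4\rho)$ only on the boundary. There $\Phi=\Phi_\theta$, and we get a contradiction. Hence $y\in S$.

If $y$ is interior to $S$, then within $\mathcal A$ the convex function $\Phi(q)-y\cdot q$ is strictly increasing along the rays from $v(\theta)$. Its minimizers therefore lie in $\overline B(v,\rho)$, and $T(y)\in\overline B(v,\rho)$ by Lemma \ref{lem:loc}.

Finally, set $\Psi(y):=|y|^2/2-\varphi^c(y)$. On $S$ we have $\Psi(y)=\max_q(y\cdot q-\Phi(q))$, and $T=\nabla\Psi$ a.e. If $y\in\partial S$, the right hand side of \eqref{eq:cone} minus $y\cdot q$ is minimal along a whole ray from $v(\theta)$. This ray meets the interior of $\mathcal A$, at points that are local, hence global, minimizers of $\Phi(q)-y\cdot q$. Thus
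\[
\Psi(y)=y\cdot v(\theta)-\Phi_\theta(v(\theta))\qquad\text{on }\partial S,
\]
and \eqref{eq:bary} follows from the divergence theorem.
\end{proof}

\subsection{Non-closability}\label{sec:flatnc}
For $v\in\mathcal V$ fix $\chi_v\in C_c^\infty(B(v,4\rho);[0,1])$ equal to $1$ on $\overline B(v,2\rho)$.

\begin{proof}[Proof of Theorem \ref{thm:main} under {\rm(F)}]
Consider the barycenters
\[
b_v(\mu):=\frac{\int q\,\chi_v(q)\dd\mu(q)}{\int\chi_v\dd\mu},\qquad
b(\mu):=\frac{\sum_{i=0}^d\int q\,\chi_{q_i}(q)\dd\mu(q)}{\sum_{i=0}^d\int\chi_{q_i}\dd\mu}.
\]
On $\Omega_*$ the denominators are bounded away from zero, and Lemma \ref{lem:cluster} gives $b_v(\mu)=v(\theta)$. Since $\nabla\Lambda$ has zero integral over $S_\theta(p_0)$, \eqref{eq:qi} gives $b(\mu)=p_0(\theta)$.

The vectors $p_0(\theta)$, $q_1(\theta)$ and $p_1(\theta)$ are the gradients of three affine functions that agree on the facet $S_\theta(p_0)\cap S_\theta(p_1)$. Their differences are normal to this facet, so the three points are collinear. Moreover $q_1\ne p_0$ by \eqref{eq:qi}.

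Choose the Euclidean axes so that $q_1-p_0$ is parallel to the first one. Denoting components by superscripts, set
\[
F:=(b_{q_1}-b)^1\,(b_{p_1}-b)^2-(b_{q_1}-b)^2\,(b_{p_1}-b)^1 .
\]
After a smooth modification where the denominators are small, $F$ is a cylinder function. By collinearity, $F(\mu)=0$ on $\Omega_*$.

On the other hand, let $\mathbf e_2$ be the second coordinate vector. For small times, the flow of $\chi_{p_1}\mathbf e_2$ translates the part of $\mu$ in $\overline B(p_1,\rho)$ and leaves the rest fixed. Hence
\[
\|\rmD F[\mu]\|_\mu\ge\Big|\int\la\rmD F[\mu],\chi_{p_1}\mathbf e_2\ra\dd\mu\Big|=\big|(q_1(\theta)-p_0(\theta))^1\big|,
\]
which is bounded away from zero if $\Theta_*$ is small. We rescale $F$ and apply Proposition \ref{prop:crit} with $L=0$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} excludes an integration by parts formula of the kind used in \cite{vRS}. Suppose that for every $f\in C^\infty(M)$ there is $B_f\in L^2(\Pb)$ such that
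\[
\int\!\!\int\la\rmD F[\mu],\nabla f\ra\dd\mu\dd\Pb(\mu)=\int FB_f\dd\Pb
\]
for all cylinder functions $F$. By the Leibniz rule, the adjoint of $\rmD$ is then defined on all finite sums $\sum G_i\nabla f_i$ with $G_i$ cylinder. These include the range of $\rmD$, so $\pCE$ is closable. Under (P) or (F), with $d\ge2$, such a formula must therefore fail for some $f$.
\end{remark}

\subsection{Non-degeneracy}\label{sec:nondeg}
We raise the height of the site $x_n$ and carry the small cells along rigidly. This moves the conjugate measure at finite speed, and it changes only finitely many weights of $\nu$.

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
We work on $\Omega_*$, with $\Theta_*$ relatively compact in $\Theta$. Let $\theta_t$ be obtained from $\theta$ by replacing $h_n$ with $h_n+t$, where $0\le t\le\bar t$. The displacement $\ell_v:=v(\theta_t)-v(\theta)$ is zero for $v=p_i$, and it equals $-t\nabla\Lambda|_{S_\theta(q_i)}$ for $v=q_i$. We take $\bar t$ deterministic and so small that $\theta_t\in\Theta$ and $|\ell_v|\le\rho/2$.

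By Proposition \ref{prop:intact}, on $G$ we can write $\Phi-\Phi_\theta=\sum_{v\in\mathcal V}r_v$, with $r_v$ continuous and supported in $\overline B(v,\rho)$. Define $\varphi_t:=\varphi$ outside $G$, and
\[
\Phi_t:=\Phi_{\theta_t}+\sum_{v\in\mathcal V}r_v(\cdot-\ell_v)\qquad\text{on }G.
\]
Let $Z\subset G$ be the union of the balls $\overline B(q_i,2\rho)$ and of the cell of $x_n$ for $\theta_t$. It is compact, and $\varphi_t=\varphi$ outside $Z$.

\emph{Claim 1}. The function $\varphi_t$ is $c$-concave. For a.e.\ $y$, the minimizer of $c(\cdot,y)-\varphi_t$ is $T(y)-t\nabla\Lambda(y)$ if $y\in S_\theta(p_0)$, and $T(y)$ otherwise.\\
\emph{Proof of claim 1}. By \eqref{eq:cone}, on $B(v,4\rho)$ the function $\Phi_t$ equals $\Phi(\cdot-\ell_v)$ plus a constant. It equals $\Phi_{\theta_t}$ on $G\setminus\bigcup_v\overline B(v,2\rho)$, and $\Phi$ outside $Z$. So it is locally convex, hence convex on $B_{6R}$. For small $\bar t$ we have $\osc\varphi_t\le R^2/2$, and Lemma \ref{lem:loc}(3) shows that $\varphi_t$ is $c$-concave.

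For a.e.\ $y\in S_\theta(q_i)$ we have $T(y)\in\overline B(q_i,\rho)$. Thus $y\in\partial\Phi_t(T(y)+\ell_{q_i})$, and Lemma \ref{lem:loc}(2) applies.

For a.e.\ $y\notin S_\theta(p_0)$, Lemma \ref{lem:cluster} shows that $T(y)$ avoids the balls $B(q_i,4\rho)$. The remaining points of $Z$ are interior to $K$. At each of them, $\partial\Phi=\partial\Phi_\theta$ is contained in the affine hull of $d$ local sites, and the union of these hulls is a null set. Hence $T(y)\notin Z$ for a.e.\ such $y$, and Lemma \ref{lem:loc}(3) applies.

\emph{Claim 2}. The measure with potential $\varphi_t$ is
\[
\nu+s\sum_{i\le n}\omega_i\delta_{x_i},\qquad s:=(e(\theta)+t)^d-e(\theta)^d,
\]
where the $\omega_i$ are bounded functions of $x_1,\dots,x_n$ with $\sum\omega_i=0$.\\
\emph{Proof of claim 2}. The signed measure $(\nabla\Phi_t)_\sharp(m|_G)-(\nabla\Phi_{\theta_t})_\sharp(m|_G)$ is a sum of contributions from the balls $B(v+\ell_v,2\rho)$. By translation invariance, each contribution is independent of $t$. The measure with potential $\varphi_t$ is therefore $\nu+\nu_{\theta_t}-\nu_\theta$.

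By \eqref{eq:hole}, the cell of $x_n$ for $\theta_t$ is $p_0(\theta)+(e(\theta)+t)\Delta$, where $\Delta$ depends only on the sites. The part of it taken from each neighboring cell is a cone with apex $p_0(\theta)$ over a facet. Its measure is $(e(\theta)+t)^d$ times a function of the sites, and the claim follows.

We use $s$ as the parameter, on a small deterministic interval $[0,\bar s]$, and denote by $\mu^s$ the conjugate of the measure in claim 2. Thus $\mu^0=\mu$.

\emph{Claim 3}. For $s\in[0,\bar s]$, the law of $\mu^s$ restricted to $\Omega_*$ is at most $C\Pb$.\\
\emph{Proof of claim 3}. By claim 2, passing from $\mu$ to $\mu^s$ translates $(s_1,\dots,s_n)$ by a vector depending only on $x_1,\dots,x_n$. It leaves unchanged $t_n$, all the sites, and the variables $V_j$ with $j>n$. On $\Omega_*$ the weights $s_1,\dots,s_n$ are bounded away from zero. For small $\bar s$, the density \eqref{eq:dens} therefore changes by a bounded factor.

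Since $e(\theta)$ is bounded away from zero, $t$ is a uniformly Lipschitz function of $s$. By claim 1, every cylinder function $F$ satisfies
\[
|F(\mu^{\bar s})-F(\mu^0)|\le C\int_0^{\bar s}\|\rmD F[\mu^s]\|_{\mu^s}\dd s\qquad\text{on }\Omega_* .
\]
With claim 3 this gives $\EE\big[\mathbf 1_{\Omega_*}|F(\mu^{\bar s})-F(\mu^0)|^2\big]\le C\,\pCE(F)$. Again by claim 3, the left hand side is continuous in $F\in L^2(\Pb)$. Theorem \ref{thm:density} then yields
\[
\EE\big[\mathbf 1_{\Omega_*}|F(\mu^{\bar s})-F(\mu^0)|^2\big]\le C\,\CE(F).
\]
Take for $F$ a component of $\int q\,\chi_{q_0}(q)\dd\mu(q)$. By claim 1, between $s=0$ and $s=\bar s$ this vector changes by $m(S_\theta(q_0))\,\ell_{q_0}\ne0$ on $\Omega_*$. For at least one component the left hand side is positive, and so $\CE(F)>0$.
\end{proof}

\end{document}
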